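\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\tb}{\mathit{tb}}
\newcommand{\slk}{\mathit{sl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\st}[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Bennequin type inequalities for cables]{Normal rulings with defects and the failure of Bennequin type inequalities for all cables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the Chekanov-Eliashberg DGA of a Legendrian knot has no finite dimensional representation. We show that the HOMFLY-PT and Kauffman estimates for its $n$-strand cables then fail by an amount growing linearly in $n$. The same holds for every estimate obeying the oriented skein inequality, including the one from triply graded homology. Consequently, there are knots whose braid index, maximal self-linking number and maximal Thurston-Bennequin number are missed, by an arbitrarily large amount, by all cabled versions of these estimates at once. The proof expands the entire polynomials in terms of normal rulings with defects.
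\end{abstract}

\maketitle

\section{Introduction}

The degrees in $a$ of the HOMFLY-PT and Kauffman polynomials, $P$ and $F$, bound the Thurston-Bennequin number of a Legendrian link \cite{FT}. The degrees of $P$ also bound the self-linking number and the braid index, by the Morton-Franks-Williams (MFW) inequality \cite{M,FW}. For Legendrian links the case of equality is well understood.

\begin{theorem}[\cite{F,FI,Sa,R}]\label{thm:old}
For a Legendrian link $L\subset\R^3$, the equality $\tb(L)=-\deg_aF_L$, the existence of a normal ruling of a front of $L$, and the existence of an ungraded augmentation of its DGA are equivalent.
\end{theorem}

Lavrov and Rutherford \cite{LR} carried this over to the solid torus by letting rulings have fixed points. Ng and Rutherford \cite{NR} then related finite dimensional representations of the DGA to rulings of satellites. Counts of representations were later identified with top coefficients of colored polynomials \cite{LeR,MR}. All of these results concern one coefficient. When it vanishes, they do not say how far the estimate is from being sharp.

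This matters because the standard remedy for an estimate that is not sharp is to apply it to an $n$-strand cable and divide by $n$. The method goes back to Morton and Short \cite{MS}, and Ng used cables in completing the tables of maximal Thurston-Bennequin and self-linking numbers through ten crossings \cite{N2}. Since these invariants are integers, the cabled estimate need not be sharp. It is enough that it fail by less than $n$. Without cabling, the MFW inequality and its homological refinement are known to fail for infinitely many knots \cite{K1,K2}. To our knowledge, no knot was known whose braid index escapes every cable.

In this article we show that a failure of sharpness in all colors is necessarily linear in $n$. Write $F_\lambda$ and $P_\lambda$ for the colored polynomials, where a color $\lambda$ is a partition for $F$ and a pair of partitions for $P$, of total size $|\lambda|>0$. For a knot $K$ and an $n$-braid $\beta$ with exponent sum $e(\beta)$, write $K_\beta$ for the satellite taken with the Seifert framing. A \emph{skein degree} is a function of oriented links that satisfies the same skein inequality as $\deg_aP$; see Section \ref{sec:deg}. The top $a$-degree of triply graded homology is an example.

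\begin{theorem}\label{thm:main}
For a Legendrian knot $L\subset\R^3$ the following are equivalent.
\begin{enumerate}
\item The DGA of $L$ over $\Z/2$ has a finite dimensional ungraded representation.
\item A plat front of $L$ has a fractional normal ruling.
\item $\tb(L)=-\deg_aF_\lambda/|\lambda|$ for some $\lambda$.
\item $\tb(L)=\inf_\lambda\,(-\deg_aF_\lambda/|\lambda|)$.
\end{enumerate}
If they fail, there is $\delta>0$ such that, for all colors $\lambda$, all skein degrees $d$, all $n$ and all $n$-braids $\beta$,
\begin{gather}
\deg_aF_\lambda,\ \deg_aP_\lambda\ \le\ -|\lambda|\,(\tb(L)+\delta),\label{eq:col}\\
d(L_\beta)\ \le\ -n\,(\tb(L)+\delta)-e(\beta).\label{eq:cab}
\end{gather}
\end{theorem}

The new content is the gap $\delta$, which gives (4)$\Rightarrow$(2). The equivalence of the first three conditions is essentially a reformulation of \cite{NR}. The gap adds under connected sum, and this leads to the main application.

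\begin{theorem}\label{thm:ex}
For every $M$ there is a knot $K$, with maximal Thurston-Bennequin and self-linking numbers both equal to $-1$, such that the following hold for all $\lambda$, $d$, $n$ and $\beta$ as above.
\begin{enumerate}
\item $-\deg_aF_\lambda/|\lambda|\ge M$ and $-\deg_aP_\lambda/|\lambda|\ge M$.
\item $\bigl(-d(K_\beta)-e(\beta)\bigr)/n\ge M$.
\item $\bigl(d(K_\beta)+d(\overline{K_\beta})\bigr)/2n\le b(K)-M$, where the bar denotes the mirror image and $b$ the braid index.
\end{enumerate}
One may take a connected sum of copies of $m(10_{132})$.
\end{theorem}

The left hand sides are the upper bounds for $\tb$, the upper bound for $\slk$, and the lower bound for $b$ that cabling provides. In particular, \emph{the MFW inequality applied to all cables does not determine the braid index, even with triply graded homology in place of the polynomial.}

\begin{remark}
Our examples are composite, and we do not find the best value of $\delta$. The estimate for $\tb$ from the $\delta$-grading of Khovanov homology obeys a different skein inequality and is not covered.
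\end{remark}

\subsection{Organization}
Section 2 contains background and introduces fractional normal rulings. In Section 3 we expand the polynomials of a front as sums over rulings with defects. A defect that lowers the degree in $a$ by $s$ disturbs the ruling by only $O(s)$, however many strands there are. Section 4 passes to the limit of many strands and proves Theorem \ref{thm:main}. Section 5 proves Theorem \ref{thm:ex}.

\section{Background on cables and rulings}

\subsection{Skein degrees}\label{sec:deg}
Let $H$ and $D$ be the framed HOMFLY-PT and Kauffman polynomials, with $z=q-q^{-1}$. A positive curl contributes $a$. A circle contributes $(a-a^{-1})/z$ to $H$ and $(a-a^{-1})/z+1$ to $D$. We have $H(L_+)-H(L_-)=zH(L_0)$, $P=a^{-w}H$ and $F=a^{-w}D$, where $w$ is the writhe. A front with $c$ right cusps has $\tb=w-c$.

The next definition is adapted from Ng \cite{N1}.

\begin{definition}
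A \emph{skein degree} is an invariant $d$ of oriented links, with values in $\R\cup\{-\infty\}$, such that $d(\emptyset)=0$, adding a split unknot raises $d$ by at most $1$, and the function $\tilde d=d+w$ of diagrams satisfies
\[
\tilde d(L_\pm)\le\max\{\tilde d(L_\mp),\tilde d(L_0)\}.
\]
\end{definition}

Clearly $\deg_aP$ is a skein degree. So is the top $a$-degree of triply graded homology \cite{Kh}, where Hochschild degree $j$ for an $n$-braid of exponent sum $e$ has $a$-degree $n-e-2j$. Indeed, a skein triple can be represented by closed braids differing in one letter. The cone of the natural map between the Rouquier complexes of $\sigma_i$ and $\sigma_i^{-1}$ consists of two copies of the identity bimodule, and the resulting long exact sequences preserve $j$.

\subsection{Colored polynomials}
Let $X$ stand for $H$ or $D$, and $X_\lambda$ for its colored version. We use the following standard facts; see \cite{HM} for $H$ and \cite{BB} for $D$.
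\begin{itemize}
\item[(C1)] Up to a power of $q$, $P_\lambda=a^{-|\lambda|w}H_\lambda$ and $F_\lambda=a^{-|\lambda|w}D_\lambda$.
\item[(C2)] $X_\lambda(K\#K')X_\lambda(U)=X_\lambda(K)X_\lambda(K')$, and $\deg_aX_\lambda(U)=|\lambda|$ for the round circle $U$.
\item[(C3)] Insert a braid $\beta$ and $j$ full twists in the blackboard $n$-cable of a knot diagram $K$. The value of $X$ on the result is
\[
\sum_{|\lambda|\le n}\chi_\lambda(\beta)\,\theta_\lambda^{\,j}\,X_\lambda(K),
\]
where $\theta_\lambda$ is $a^{|\lambda|-n}$ times a power of $q$.
\end{itemize}
In (C3) the $\chi_\lambda$ are characters of the Birman-Murakami-Wenzl algebra for $D$. For $H$, the strands may have both orientations, and the $\chi_\lambda$ are characters of the walled Brauer algebra. Those with $|\lambda|=n$ are the irreducible characters of a Hecke algebra, or of a product of two. They do not involve $a$ and are linearly independent on positive braids.

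\subsection{Plats and their cables}
A \emph{plat front} has $m$ unnested left cusps, then $N$ crossings, then $m$ unnested right cusps. Every Legendrian knot has one. Positions are numbered $1,\dots,2m$ from the top, and crossing $t$ involves positions $k_t$ and $k_t+1$. \emph{Gap} $i$, for $0\le i\le 2m$, lies below the first $i$ positions.

An \emph{$n$-cable} of the plat is formed by replacing each strand by a block of $n$ strands, each cusp by $n$ nested cusps and each crossing by $n^2$ crossings, and inserting a braid in one block just after the left cusps. We allow an arbitrary braid if the strands of each block are oriented alike, and a positive braid otherwise. This diagram is the blackboard cable of the plat, and it has $nm$ right cusps.

\subsection{Fractional normal rulings}
At a crossing of positions $k$ and $k+1$, order the other positions by
\[
k-1\prec k-2\prec\dots\prec1\prec2m\prec\dots\prec k+2 .
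\]
The normality condition for a ruling says that at a switch the partner of the upper strand precedes the partner of the lower strand.

\begin{definition}\label{def:frac}
A \emph{fractional normal ruling} of a plat is a sequence $\mu_0,\dots,\mu_N$ of symmetric $2m\times2m$ matrices with non-negative entries, zero diagonal and row sums $1$. We require that $\mu_0$ and $\mu_N$ be the matrix of the pairing $(1\,2)(3\,4)\cdots$. For each $t$, writing $\mu=\mu_{t-1}$, $\mu'=\mu_t$ and $k=k_t$, we also require:
\begin{itemize}
\item[(a)] $\mu(k,k+1)=\mu'(k,k+1)=0$.
\item[(b)] For $i,j\notin\{k,k+1\}$, we have $\mu'(i,j)=\mu(i,j)$ and
\[
\mu'(j,k)+\mu'(j,k+1)=\mu(j,k)+\mu(j,k+1).
\]
\item[(c)] The numbers $s_j=\mu'(j,k)-\mu(j,k+1)$, taken in the order $\prec$, have non-negative partial sums.
\end{itemize}
\end{definition}

The $s_j$ sum to zero. Solutions with entries $0$ and $1$ are the usual normal rulings.

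For gaps $R$ and $R'$, let $h(R,R')$ be the sum of the $\mu(i,j)$ with $i$ between the two gaps and $j$ not between them. Define $h'$ from $\mu'$ in the same way. Given (a) and (b), condition (c) is equivalent to
\begin{equation}\label{eq:normal}
h(R,k)+h'(R,k)\le h(R,k-1)+h(R,k+1)\qquad\text{for all gaps }R\ne k.
\end{equation}
Indeed, for $R<k$ the right side minus the left side is twice the sum of the $s_j$ with $R<j<k$. For $R>k$ it is minus twice the sum of those with $k+1<j\le R$.

\begin{lemma}\label{lem:int}
A plat has a fractional normal ruling if and only if its DGA has a finite dimensional ungraded representation over $\Z/2$. In this case there is an $n$ such that, for all $j\ge1$, the $n$-cable with $j$ full twists inserted before each right cusp has a normal ruling.
\end{lemma}

\begin{proof}
The conditions in Definition \ref{def:frac} are linear with integer coefficients. So if there is a solution, there is one with every $n\mu_t$ integral for some $n$.

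Suppose that just before block crossing $t$ there are $n\mu_{t-1}(i,j)$ pairs joining blocks $i$ and $j$. If $s_j>0$, mark $ns_j$ strands of the upper block with partners in block $j$. If $s_j<0$, mark $-ns_j$ such strands of the lower block. By (b) there are enough of them. By (c) the marked upper strands can be matched with the marked lower strands so that the partner of each upper strand precedes that of its mate. Switching at the crossings of matched strands is normal and produces the multiplicities $n\mu_t$. In the twists before a right cusp, switch exactly when the two pairs are nested. This sorts the pairs into nested order, so the ruling closes up.

Now put a base point at each right cusp. Let $\partial_0$ be the block matrix with identity blocks in the places $(2i-1,2i)$. By the usual formula for the differential of a plat (compare \cite[Section 5]{LR}), an $n$-dimensional representation gives, and is obtained from, matrices $Z_1,\dots,Z_N$ with the following property. Define $\partial_t$ by conjugating $\partial_{t-1}$ with $\left(\begin{smallmatrix}0&1\\1&Z_t\end{smallmatrix}\right)$ in blocks $k_t,k_t+1$. Then the $(k_t,k_t+1)$ block of $\partial_{t-1}$ vanishes, and the $(2i-1,2i)$ blocks of $\partial_N$ are invertible. Thus each $\partial_t$ is a filtered complex, and $Z_t$ replaces one step of the filtration by a complement to it in a two-step subquotient.

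Given a representation, let $n\mu_t(i,j)$ count the pairs joining blocks $i$ and $j$ in the Barannikov normal form \cite{B} of $\partial_t$. Then $nh(R,R')$ is the dimension of the homology of a subquotient. This gives (a) and (b), and \eqref{eq:normal} follows from the Mayer-Vietoris sequence of the two complementary subspaces.

Conversely, given a solution with the $n\mu_t$ integral, mark and match the vectors of a Barannikov basis of $\partial_{t-1}$ as above. Take the complement spanned by the sums of matched vectors and by the unmarked vectors of the upper block. Each matched couple undergoes an ordinary normal switch, so the new multiplicities are $n\mu_t$.
\end{proof}

\section{Rulings with defects}

We sweep an oriented front from left to right and rewrite the part already swept in terms of a standard family of tangles. The family is indexed by bounded affine permutations, as in \cite{KLS}, and is obtained through the classical evaluation map from affine braids to ordinary braids.

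\subsection{Arc systems}
Cut the front along a vertical line $x=x_0$, with the strands at heights in $(0,1)$. Call a strand \emph{outgoing} if it points right and \emph{incoming} if it points left. Extend the two sets of heights periodically by $\Z$.

An \emph{arc system} $f$ is a bijection from outgoing to incoming heights that commutes with translation by $1$. Its \emph{arcs} start at $u$, end at $f(u)$ and have length $f(u)-u$. We call $f$ \emph{upward} if all lengths are positive, and a \emph{state} if all lie in $(0,1)$. Let $r(f)$ be the net number of arcs passing upward through height $0$.

States correspond to matchings of outgoing with incoming strands. An arc of a state is \emph{wrapped} if its incoming strand lies below its outgoing strand, and $r(f)$ counts these arcs. Let $M_f(u,v)$ be the number of arcs contained in the interval $(u,v)$, and put
\[
\dist(f,g)=\max_{0<v-u<2}|M_f(u,v)-M_g(u,v)|,
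\]
with $u$ and $v$ generic.

Draw the arcs as straight segments in $[-1,1]\times\R/\Z$, with shorter arcs over longer ones. This is a positive braid $T_f$ in a thickened annulus. Two arcs cross when the one that starts lower ends higher.

Embed the annulus in the half plane $x<x_0$ of the front projection, so that the heights of the strands lie on the part of its outer boundary facing the line $x=x_0$. Move the outgoing endpoints to $y=-1$ and the incoming endpoints to $y=1$. A braid $b$ running in the $y$ direction, joined to the endpoints by horizontal segments, becomes a tangle $[b]$ to the left of the line. Filling in the annulus makes $b$ an ordinary braid, and we use its blackboard framing. In particular, \emph{moving an endpoint once around the annulus, under all other strands, does not change $[b]$.}

Call a cusp \emph{regular} if its upper strand is incoming, and \emph{reversed} otherwise. Framings are normalized so that a trivial braid strand is a regular left cusp. Let $\iota$ insert a horizontal strand over all others. Let $\tr$ join two adjacent endpoints by a horizontal arc over all others. Extending the front has the following effects.
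\begin{itemize}
\item[(T1)] A crossing of equally oriented strands multiplies $b$ by a generator $\sigma$ on the corresponding side.
\item[(T2)] A crossing at which an outgoing strand descends past an incoming strand leaves $b$ unchanged, since the descending strand is in front.
\item[(T3)] Regular left and right cusps act by $\iota$ and $\tr$. Reversed ones act by $a^{-1}\iota$ and $a\tr$, since a cusp next to the crossing in (T2) forms a negative curl.
\item[(T4)] A crossing at which an incoming strand descends past an outgoing strand acts by
\[
\mathrm{id}-z\,(\text{reversed left cusp})\circ(\text{regular right cusp}).
\]
This is the skein relation, as the opposite crossing leaves $b$ unchanged.
\end{itemize}

From now on we divide the action of each right cusp of the front by $a$. We also set $\st f=a^{-r(f)}[T_f]$. The identities below use only isotopy, the skein relation and the removal of circles. No cancellation of terms is used, so they also yield inequalities for any skein degree.

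\subsection{Moving one end}
\begin{lemma}\label{lem:drag}
Obtain a braid from $T_f$ by moving one end, with its translates, monotonically through a distance at most $1$, passing over or under each end that it meets. The result is a $\Z[z]$-combination of braids $T_g$ with $\dist(f,g)\le1$. Each $g$ arises by deciding, at each meeting, whether the two arcs keep or exchange their ends. Moreover:
\begin{enumerate}
\item The crossings can be chosen so that no exchange occurs.
\item If the moving end always passes under, an exchange occurs only when the other arc starts below the moving arc. The term without exchanges has coefficient $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f'$ and $f''$ differ by interchanging two adjacent ends, the two arcs crossing in $f''$ but not in $f'$. Then $T_{f''}=T_{f'}\sigma$, so
\[
T_{f''}\sigma=T_{f'}+zT_{f''},\qquad T_{f'}\sigma^{-1}=T_{f''}-zT_{f'} .
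\]
This gives the expansion, as well as (1) and (2). The number $M(u,v)$ is unaffected by an exchange. It changes, by at most $1$, only when a moving end passes height $v$, and this happens at most once.
\end{proof}

\begin{lemma}\label{lem:unwrap}
If $f$ is upward but is not a state, then $\st f$ is a $\Z[z]$-combination of terms $a^{-s}\st g$, where $g$ is a state, $s\ge1$ and $\dist(f,g)\le s$.
\end{lemma}

\begin{proof}
Move the end of an arc of length greater than $1$ down by $1$, under all others. This does not change the tangle. By Lemma \ref{lem:drag}(2), the start of the moving arc can only become lower. So every resulting $g$ is upward. Also $r(g)=r(f)-1$, which accounts for a factor $a^{-1}$. Repeat. The process stops because $r\ge0$ for upward systems.
\end{proof}

In what follows, $C$ denotes absolute constants.

\begin{lemma}\label{lem:trace}
Let an outgoing and an incoming strand be adjacent, and let $f$ be upward. Suppose that the arc $p$ starting at the outgoing strand ends strictly between the incoming strand and its next translate. Then $\tr T_f$ is $a^{-1}$ times a $\Z[z]$-combination of braids $T_g$, with $g$ upward, $r(g)=r(f)$ and $\dist(f,g)\le C$.
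\end{lemma}

\begin{proof}
Lower the end of $p$ to just above the two strands, giving $f_1$. By Lemma \ref{lem:drag}(1), $T_f=T_{f_1}\gamma$, where $\gamma$ raises this end again. The motion $\gamma$ does not meet the incoming strand or its translates, so it commutes with $\tr$.

Let $f_2$ be obtained from $f_1$ by deleting $p$ and giving its end to the arc that ended at the incoming strand. Then $(\iota T_{f_2})=T_{f_1}\sigma$, where $\sigma$ interchanges these two adjacent ends. Hence $\tr T_{f_1}=\tr\bigl((\iota T_{f_2})\sigma^{-1}\bigr)$, which is $T_{f_2}$ with a negative curl. So $\tr T_f=a^{-1}T_{f_2}\gamma$. Apply Lemma \ref{lem:drag}, noting that raising an end keeps a system upward.
\end{proof}

\subsection{Crossings and cusps}
\begin{proposition}\label{prop:local}
A crossing or cusp takes $\st f$, for a state $f$, to a $\Z[z^{\pm1}]$-combination of terms $a^{-s}\st g$, with $g$ a state and $s\ge0$. If $s=0$, the matchings $f$ and $g$ are related as in a normal ruling. If $s>0$, then $\dist(f,g)\le Cs$.
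\end{proposition}

\begin{proof}
Each case below uses a bounded number of moves, insertions and deletions of arcs, together with Lemma \ref{lem:unwrap}. So $\dist(f,g)\le C(s+1)$, and it remains to identify the terms with $s=0$.

\emph{Equally oriented strands.} One term lets the strands cross. There is a second term, a switch, exactly when their two arcs cross in $T_f$. If both arcs are wrapped, or both are unwrapped, this means that the two pairs are nested. Otherwise it means that the upper strand has its partner above and the lower strand has its partner below. This is the normality condition.

\emph{The crossing} (T2). The arc system is unchanged. It remains a state unless the two strands are matched. In that case their arc becomes longer than $1$, and Lemma \ref{lem:unwrap} applies.

\emph{Left cusps.} A regular cusp adds a short arc, and $\iota T_f$ is the braid of the enlarged state. For a reversed cusp, raise the end of the new arc by $1$, under all others. This increases $r$ by $1$, which absorbs the factor $a^{-1}$. The term without exchanges is the state in which the new strands are matched. In every other term, an arc that starts below the cusp receives the raised end and has length greater than $1$. Lemma \ref{lem:unwrap} applies to these terms.

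\emph{Right cusps.} Suppose that the two strands are not matched. Lemmas \ref{lem:trace} and \ref{lem:unwrap} give $s\ge2$ for a regular cusp and $s\ge1$ for a reversed one. If they are matched and the cusp is regular, their arc closes to a circle. We get $(1-a^{-2})z^{-1}\st g$, where $g$ is $f$ with this arc deleted. If they are matched and the cusp is reversed, first lower the end of their arc by $1$, under all others. The term without exchanges again gives $(1-a^{-2})z^{-1}\st g$. The other terms satisfy the hypothesis of Lemma \ref{lem:trace} and have $s\ge2$.

\emph{The crossing} (T4). Suppose that the two strands are not matched. The identity term lets them cross. The other term is $-za$ times a normalized regular right cusp followed by a left cusp, so it has $s\ge1$ by the previous cases. If the strands are matched, then the tangle ends in a regular left cusp. The crossing turns it into a reversed left cusp with a negative curl, so $s\ge1$.
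\end{proof}

A negative crossing of equally oriented strands, which can occur in the inserted braid, gives by Lemma \ref{lem:drag} at most two terms, both with $s=0$. They only rearrange the partners of these two strands.

A \emph{path} is a choice of one term at each crossing and cusp, starting and ending with the empty state. Its \emph{cost} is the sum of the exponents $s$. For a diagram with $c$ right cusps and any skein degree,
\begin{equation}\label{eq:H}
\tilde d\le c-(\text{least cost of a path}).
\end{equation}
In particular, applying this to cables of the standard unknot gives the MFW inequality $d(\widehat\beta)\le n-e(\beta)$ for a closed $n$-braid.

\subsection{The Kauffman polynomial}
We use Jaeger's formula \cite{Ka}, which was applied to fronts by Ferrand \cite{Fe}. In our conventions it reads as follows.

Orient the edges of a front, coherently at cusps. A crossing may be kept, with weight $1$, if both of its strands are coherently oriented. A crossing whose two upper edges point right and whose two lower edges point left may be replaced in either of two ways: by two horizontal strands, with weight $z$, or by a right cusp and a left cusp, with weight $-z$. Then
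\[
D(a^2q^{-1},z)=\sum_S(\text{product of weights})\,(a/q)^{\operatorname{rot}S}\,H_S(a,z).
\]
The sum is over the resulting oriented fronts $S$, and $2\operatorname{rot}S$ is the number of regular cusps minus the number of reversed cusps.

Divide by $(a^2q^{-1})^c$ and use the normalized cusps above. Regular cusps of the original front then carry no further factor. Reversed ones carry the factor $q/a$, and a newly introduced pair of cusps has coefficient $-zq$. Proposition \ref{prop:local} therefore expands $D$ over paths as well, and
\begin{equation}\label{eq:D}
\deg_aD\le c-\tfrac12(\text{least cost of a path}).
\end{equation}
The steps of cost zero are those of Proposition \ref{prop:local} at crossings and regular cusps, together with one new kind. At a crossing whose upper strand is outgoing and whose lower strand is incoming, the state may stay unchanged.

In the HOMFLY-PT expansion, call two strands \emph{partners} if they are matched. In the Kauffman expansion, call them partners if they are matched by an unwrapped arc. The ends of wrapped arcs then play the role of the fixed points of the generalized rulings in \cite{LR}. In both cases, let $h(R,R')$ be the number of strands between two gaps that have no partner between those gaps.

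\begin{lemma}\label{lem:h}
\begin{enumerate}
\item A step of cost $s>0$ changes each value of $h$ by at most $Cs$.
\item A step of cost zero at a cusp creates or removes two adjacent partners, and changes no other partnership.
\item A step of cost zero at a crossing in gap $k$ preserves $h(R,R')$ for $R,R'\ne k$. For a front crossing it also satisfies \eqref{eq:normal}.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an interval of heights $(u,v)\subset(0,1)$. The number of unwrapped arcs with both strands in it is $M(u,v)$. The number of wrapped ones is
\[
M(u,v+1)-M(v,v+1)-M(u,u+1)+M(v,u+1).
\]
This gives (1). Part (2) and the first claim in (3) are immediate.

In a step of cost zero at a front crossing, the two strands are not partners. If they cross, \eqref{eq:normal} is an equality. Suppose that the state is unchanged, and take $R<k$. Then \eqref{eq:normal} says that if the lower strand has a partner between $R$ and the crossing, so does the upper strand. In the HOMFLY-PT expansion this follows from normality.

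In the Kauffman expansion, a strand with a partner above it is outgoing. So the step is not of the new kind, and it is a switch of two outgoing strands. The arc of the upper strand is then contained in the arc of the lower one, which proves the claim. The case $R>k$ is symmetric.
\end{proof}

\section{Fractional rulings and the estimates for cables}

\begin{proposition}\label{prop:cost}
If a plat has no fractional normal ruling, there is $\delta_0>0$ such that every path for every $n$-cable, in either expansion, has cost at least $\delta_0n$.
\end{proposition}

\begin{proof}
Consider a path of cost $s$. For gaps $i,j$ between blocks, let $h_t(i,j)$ be the value of $h$ after block crossing $t$. The value $h_0$ is taken just before the first block crossing. Write $O(s)$ for a quantity bounded by $Cs$.

By Lemma \ref{lem:h}, $h_0$ and $h_N$ differ by $O(s)$ from $n$ times the function of the pairing $(1\,2)(3\,4)\cdots$. Similarly,
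\begin{equation}\label{eq:same}
h_t(i,j)=h_{t-1}(i,j)+O(s)\qquad(i,j\ne k_t).
\end{equation}
We claim that, for $k=k_t$ and each gap $R\ne k$ between blocks,
\begin{equation}\label{eq:approx}
h_{t-1}(R,k)+h_t(R,k)\le h_{t-1}(R,k-1)+h_{t-1}(R,k+1)+O(s).
\end{equation}

Number the gaps of the two crossing blocks $0,\dots,2n$. Let $g(x)$ be the current value of $h$ between $R$ and gap $x$. We draw the block crossing so that the upper strands descend one at a time. In round $p=1,\dots,n$, the crossings then occur in gaps $\alpha,\alpha+1,\dots,\omega$, where $\alpha=n-p+1$ and $\omega=2n-p$. When the descending strand lies between gaps $x-1$ and $x$, put
\[
\Phi=g(x-1)-g(x)-g(\alpha-1)+g(\omega+1).
\]
By Lemma \ref{lem:h}(3), a step of cost zero does not increase $\Phi$. Since $\Phi$ has only four terms, a step of positive cost increases it by at most a constant times that cost.

At the start of a round $\Phi=g(\omega+1)-g(\alpha)$. At the end it equals $g(\omega)-g(\alpha-1)$, which is its value at the start of the next round. Thus $\Phi$ begins as $g(2n)-g(n)$ and finishes as $g(n)-g(0)$. Together with \eqref{eq:same}, this proves \eqref{eq:approx}.

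Now suppose that there are paths with $s/n\to0$. Let $\mu_t(i,j)$, for $i\ne j$, be $1/n$ times the number of partnerships joining blocks $i$ and $j$. Pass to a subsequence along which these numbers and the functions $h_t/n$ converge, and keep the notation $\mu_t$, $h_t$ for the limits. The limits have the required values at $t=0$ and $t=N$, and they satisfy \eqref{eq:same} and \eqref{eq:approx} without error terms.

We have $h_t(0,2m)=0$ for all $t$, so the proportion of strands without partners tends to zero. We show by induction that $h_t(i-1,i)=1$ for all $i$. Let $k=k_t$, and put
\[
u=h_t(k-1,k),\qquad v=h_t(k,k+1),\qquad w=h_t(k-1,k+1).
\]
Then $u,v\le1$ and $w\le u+v$. Taking $R=k-1$ and $R=k+1$ in \eqref{eq:approx} gives $1+u\le w$ and $1+v\le w$. Hence $u=v=1$ and $w=2$.

It follows that partnerships within a block disappear in the limit. So $\mu_t$, with zero diagonal, has row sums $1$, and $w=2$ gives condition (a) of Definition \ref{def:frac}. For $i<j$,
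\[
2\mu_t(i,j)=h_t(i-1,j-1)+h_t(i,j)-h_t(i-1,j)-h_t(i,j-1).
\]
So \eqref{eq:same} gives (b). Finally, \eqref{eq:approx} gives (c). We have found a fractional normal ruling, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a plat for $L$ with writhe $w$, so that $\tb(L)=w-m$. If it has no fractional normal ruling, let $\delta=\delta_0/2$. Otherwise let $\delta=0$. By \eqref{eq:H}, \eqref{eq:D} and Proposition \ref{prop:cost}, both $\tilde d$ and $\deg_aD$ are at most $n(m-\delta)$ on every $n$-cable.

The link $L_\beta$ is a cable in which the inserted braid is $\beta$ times $-w$ full twists. Its writhe is $nw+e(\beta)$, and \eqref{eq:cab} follows.

For \eqref{eq:col}, choose positive braids on which the characters $\chi_\lambda$ with $|\lambda|=n$ form an invertible matrix. Insert each of them with $j$ full twists. For large $j$, the terms of (C3) with $|\lambda|<n$ have degree below $n(m-\delta)$. The remaining coefficients do not involve $a$. Inverting the matrix gives $\deg_aX_\lambda\le n(m-\delta)$, and (C1) gives \eqref{eq:col}.

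This proves the estimates and the implication (4)$\Rightarrow$(2). The case $\delta=0$ shows that (3) implies (4), and Lemma \ref{lem:int} shows that (1) and (2) are equivalent.

Finally, assume (2). By Lemma \ref{lem:int} and Theorem \ref{thm:old}, there are $n$-cables with arbitrarily many full twists and $\deg_aD=nm$. By (C3), some $\lambda$ of size $n$ has $\deg_aD_\lambda=nm$. This is (3).
\end{proof}

\section{Knots for which every cable fails}

Let $L$ be the plat with $m=4$ whose crossings $k_1,\dots,k_{19}$ are
\[
6,7,4,3,7,5,3,6,4,2,5,1,3,2,5,2,4,6,2 .
\]
This is the representative of $m(10_{132})$, with $\tb=-1$ and rotation number $0$, for which Sivek \cite{Si} proved that contact homology vanishes. We need to exclude representations with arbitrary monodromy, so we check the following directly.

\begin{lemma}\label{lem:sivek}
The plat $L$ has no fractional normal ruling.
\end{lemma}

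\begin{proof}
By (b) of Definition \ref{def:frac}, if $s_j>0$ then the pair $(j,k)$ has positive weight on both sides of the crossing. If $s_j<0$, the same holds for $(j,k+1)$. By (c), each positive $s_j$ is followed by a negative one, and each negative one is preceded by a positive one.

So a pair in the support of $\mu_t$ arises in one of two ways. It is either the image of a pair in the support of $\mu_{t-1}$ under the transposition of $k$ and $k+1$, or it belongs to a \emph{switch}. A switch consists of two pairs $(j,k)$ and $(j',k+1)$, with $j\prec j'$, that lie in both supports. Using this and (a), we find that the supports are contained in the following sets.
\[
\begin{array}{r|c|l}
t&k_t&\text{possible pairs}\\ \hline
0&&12\ 34\ 56\ 78\\
1&6&12\ 34\ 57\ 68\\
2&7&12\ 34\ 58\ 67\\
3&4&12\ 35\ 48\ 67\\
4&3&12\ 38\ 45\ 67\\
5&7&12\ 37\ 38\ 45\ 67\ 68\\
6&5&12\ 37\ 38\ 45\ 46\ 57\ 58\ 67\ 68\\
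7&3&12\ 35\ 36\ 37\ 38\ 45\ 46\ 47\ 48\ 57\ 58\ 68\\
8&6&12\ 35\ 36\ 37\ 38\ 46\ 47\ 48\ 56\ 58\ 78\\
9&4&12\ 34\ 36\ 37\ 38\ 46\ 47\ 48\ 56\ 57\ 58\ 78\\
10&2&13\ 24\ 26\ 27\ 28\ 46\ 47\ 48\ 57\ 58\ 78\\
11&5&13\ 24\ 25\ 27\ 28\ 45\ 47\ 48\ 67\ 68\ 78\\
12&1&14\ 15\ 17\ 18\ 23\ 45\ 47\ 48\ 67\ 68\ 78\\
13&3&13\ 15\ 17\ 18\ 24\ 35\ 37\ 38\ 67\ 68\ 78\\
14&2&12\ 15\ 17\ 18\ 25\ 27\ 28\ 34\ 67\ 68\ 78
\end{array}
\]
A switch at $t=1,3,10$ or $13$ would retain the pair $78$, $34$, $12$ or $23$, respectively. These violate (a) at crossings $2$, $4$, $12$ and $14$, so there are no such switches.

At $t=14$ and $t=15$, position $4$ is paired only with $3$. Also $\mu_{15}(5,6)=0$ by (a). Since $k_{16}=2$, we get
\[
\mu_{16}(4,6)=\mu_{16}(4,7)=\mu_{16}(5,6)=0 .
\]

Now work from the right end. We have $\mu_{18}(5,6)=\mu_{18}(7,8)=1$. Since $k_{18}=6$, condition (b) gives
\[
\mu_{17}(5,6)+\mu_{17}(5,7)=1,\qquad \mu_{17}(6,8)+\mu_{17}(7,8)=1 .
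\]
Since $k_{17}=4$, we have $\mu_{17}(5,6)\le\mu_{16}(4,6)+\mu_{16}(5,6)=0$. Hence $\mu_{17}(5,7)=1$, and then $\mu_{17}(6,8)=1$.

Because $\mu_{16}(4,7)=0$, the pairs $57$ and $68$ also have weight $1$ at $t=16$, and so at $t=15$. The pairs $57$ and $58$ do not occur at $t=14$. So (b) at crossing $15$ forces $\mu_{14}(6,7)=\mu_{14}(6,8)=1$. This contradicts the row sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Let $\delta>0$ be the constant of Theorem \ref{thm:main} for $L$. Let $K$ be the connected sum of $\nu$ copies of $L$, where $\nu\delta\ge2|M|+1$. Draw the copies in a row. Join each to the next by removing a right cusp and a left cusp with compatible orientations. This front has $\tb=-1$.

The maximal self-linking number of $m(10_{132})$ is $-1$ \cite{N2}. A braid of minimal index has maximal self-linking number \cite{DP,LM}, and a connected sum of braids of minimal index has minimal index \cite{BM}. So $K$ is the closure of a braid with $b(K)$ strands and $\slk=-1$. Its maximal self-linking and Thurston-Bennequin numbers are therefore both $-1$.

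By \eqref{eq:col} and (C2), each colored polynomial of $K$ has degree at most
\[
\nu|\lambda|(1-\delta)-(\nu-1)|\lambda|=|\lambda|(1-\nu\delta).
\]
This proves (1).

For (2), cable the front of $K$ with all strands of each block oriented alike. Between two summands there are just two blocks, and they are oppositely oriented. Every state there matches one block entirely with the other. So the proof of Proposition \ref{prop:cost} applies to each summand separately, and every path has cost at least $\nu\delta n$. As in the proof of \eqref{eq:cab}, we obtain
\[
d(K_\beta)\le n(1-\nu\delta)-e(\beta),
\]
which proves (2).

Finally, cabling a minimal braid of $K$ presents $K_\beta$ as a closed braid with $nb(K)$ strands and self-linking number $e(\beta)-n$. The MFW inequality for its mirror image gives
\[
d(\overline{K_\beta})\le2nb(K)-n+e(\beta).
\]
Adding the last two inequalities gives $d(K_\beta)+d(\overline{K_\beta})\le2nb(K)-\nu\delta n$. This proves (3).
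\end{proof}

\end{document}
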